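# A short proof of the oracle inequality for early-stopped truncated SVD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanchard, Hoffmann and Reiß proved an oracle inequality in strong norm for the truncated SVD estimator stopped by the discrepancy principle. We give a short, self-contained proof. Premature stopping, which the original proof treats by integrating deviation bounds along the path of residuals, needs only the triangle inequality and the variance of one residual. Late stopping needs one Chernoff bound. The constant 81 in the theorem becomes 6, and the remainder term is smaller. We also correct a slip in the printed remainder.

## 1. The theorem

### Setting

We use the setting of [1], with the numbering of its arXiv version. One observes
$$Y_i=\lambda_i\mu_i+\delta\varepsilon_i,\qquad i=1,\dots,D,$$
where $\lambda_1\ge\dots\ge\lambda_D>0$, $\delta>0$, $\mu\in\mathbb R^D$, and the $\varepsilon_i$ are independent standard Gaussian variables. We put $\lambda_0=\lambda_1$ and $\lambda_j=\lambda_D$ for $j>D$. All sums over $i$ are restricted to $1\le i\le D$.

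For $t\in[0,D]$ let $a_i(t)=\min\{1,(t-i+1)_+\}$ and
$$\widehat\mu^{(t)}_i=\sqrt{a_i(t)}\;Y_i/\lambda_i .$$
For an integer $t$ this is the truncated SVD estimator, which keeps the first $t$ coordinates. The risk is $\mathbb E\|\widehat\mu^{(t)}-\mu\|^2=B_t^2+V_t$, where
$$B_t^2=\sum_i\bigl(1-\sqrt{a_i(t)}\bigr)^2\mu_i^2,\qquad V_t=\delta^2\sum_i a_i(t)\lambda_i^{-2}.$$
The weak squared bias $B_{t,\lambda}^2$ is defined like $B_t^2$, with $\lambda_i\mu_i$ in place of $\mu_i$.

Fix $m_0\in\{0,\dots,D\}$ and $\kappa\ge0$. The stopping rule is
$$\tau=\min\bigl\{m\in\{m_0,\dots,D\}:R_m^2\le\kappa\bigr\},\qquad R_m^2=\sum_{i>m}Y_i^2 .$$
The balanced oracle and the oracle proxy are
$$t_{\mathfrak s}=\min\{t\in[m_0,D]:B_t^2\le V_t\},\qquad t^*=\min\{t\in[m_0,D]:B_{t,\lambda}^2+(D-t)\delta^2\le\kappa\}.$$
In [1], $t^*$ is defined through the mean of an interpolated residual. Writing out that mean gives the form above.

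### Statement

**Theorem 1.** *Assume $|\kappa-D\delta^2|\le C_\kappa\sqrt D\,\delta^2$, and put*
$$r=\sum_{i>t^*}\lambda_i^{-2}\min\Bigl\{1,\ \sqrt3\,\exp\Bigl(-\frac{(i-1-t^*)_+^2}{16\kappa\delta^{-2}}\Bigr)\Bigr\}.$$
*(If $\kappa=0$, then $t^*=D$ and the sum is empty.)*

**(a)** *For all singular values and all signals,*
$$\mathbb E\|\widehat\mu^{(\tau)}-\mu\|^2\le B_{t_{\mathfrak s}}^2+\Bigl(6\,\lambda^{-2}_{\lfloor t_{\mathfrak s}+C_\kappa\sqrt D\rfloor+1}\bigl(t_{\mathfrak s}+(1+C_\kappa)\sqrt D\bigr)+r\Bigr)\delta^2 .$$

**(b)** *Suppose also that $C_A^{-1}i^{-p}\le\lambda_i\le C_Ai^{-p}$ for $1\le i\le D$, where $p\ge0$ and $C_A\ge1$. Then there is a constant $C$, depending only on $p,C_A,C_\kappa$, such that*
$$\mathbb E\|\widehat\mu^{(\tau)}-\mu\|^2\le C\,\mathbb E\|\widehat\mu^{(t_{\mathfrak s}\vee\sqrt D)}-\mu\|^2 .$$

### Previous results

The main theorem of Blanchard, Hoffmann and Reiß [1, Theorem 3.8] consists of (b) and the inequality
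$$\mathbb E\|\widehat\mu^{(\tau)}-\mu\|^2\le B_{t_{\mathfrak s}}^2+V_{t_{\mathfrak s}}+\Bigl(81\,\lambda^{-2}_{\lfloor t_{\mathfrak s}+C_\kappa\sqrt D\rfloor+1}\bigl(t_{\mathfrak s}+(1+C_\kappa)\sqrt D\bigr)+r_{V,\tau}\Bigr)\delta^2, \tag{1}$$
where
$$r_{V,\tau}=\min\Bigl\{2\sqrt3\sum_{i>t^*}\lambda_i^{-2}\exp\Bigl(-\frac{(i-1-t^*)_+^2}{16D+32\kappa\delta^{-2}}\Bigr),\ \sum_i\lambda_i^{-2}\Bigr\}.$$
The second entry of this minimum is printed as $D$ in [1]. The argument there gives $\sum_i\lambda_i^{-2}$, and with $D$ the inequality is false, as we show in Section 3. Termwise comparison gives $r\le r_{V,\tau}$. Hence (a) implies (1), and Theorem 1 contains both assertions of [1, Theorem 3.8].

The companion paper [2] treats general spectral filters, with a weaker conclusion for truncated SVD (see [1, Remarks 3.9]). Stankewitz [9] gives a version of (b) for smoothed residuals. Jahn [6] proves oracle inequalities in probability for a different, non-sequential rule. The recent survey [10] quotes (b) from [1]. I know of no earlier proof of the full theorem that is simpler than the original one.

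### What is new

The contribution is the proof. The original proof compares the stopped bias and the stopped stochastic error with their values at $t^*$. It then passes from $t^*$ to a weakly balanced oracle, and from there to $t_{\mathfrak s}$.

We instead cut the coordinates once, at $n=\lceil t_{\mathfrak s}\rceil$. Up to $n$, we bound the discarded *signal* by the discarded *data* plus noise. The stopping rule itself bounds the discarded data, so no information on the law of $\tau$ is needed there.

| Part | Proof in [1] | Proof here |
|---|---|---|
| Premature stopping | Lower deviation bounds for all residuals before $t^*$, partial summation, a Riemann–Stieltjes estimate and a bias transfer (Propositions 3.4, 3.5; §5.5) | $(a-b)^2\le2a^2+2b^2$ and one variance |
| Late stopping | Cauchy–Schwarz, a split into $\chi^2$ and Gaussian parts, the Laurent–Massart inequality [7] and a union bound (Proposition 3.6; §5.6) | Cauchy–Schwarz and one direct Chernoff bound |
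| Changing oracles | Lemma 3.2 and Corollary 3.7 | The inequality $t^*\le t_{\mathfrak s}+C_\kappa\sqrt D$ |

The individual tools are known. The triangle inequality is the classical way to analyse the discrepancy principle [3], and Jahn uses it against premature stopping in [6]. Telescoping the residuals appears in the weak-norm analyses [1, Proposition 3.1] and [2, Proposition 2.1]; see [8] for related pathwise bounds. The comparison of weak and strong balance in Step 0 and the use of Cauchy–Schwarz in Step 3 follow [1]. No result from these papers is assumed below.

## 2. Proof of Theorem 1

Dividing $Y$ and $\mu$ by $\delta$, and $\kappa$ by $\delta^2$, we may assume $\delta=1$. Write
$$\theta_i=\lambda_i\mu_i,\quad w_i=\lambda_i^{-2},\quad s=t_{\mathfrak s},\quad n=\lceil s\rceil,\quad h=C_\kappa\sqrt D,\quad W=w_{\lfloor s+h\rfloor+1}.$$
Then $Y_i=\theta_i+\varepsilon_i$, the weights $w_i$ are nondecreasing, and $|\kappa-D|\le h$.

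**Step 0: the mean residual.** Let $g(t)=B_{t,\lambda}^2+D-t$. Then $g(m)=\mathbb ER_m^2$ for integers $m$, and $g(t+x)\le g(t)-x$ whenever $0\le t\le t+x\le D$.

The sum $B_s^2$ involves only indices $i\ge n$, and $V_s$ involves only indices $i\le n$. Hence
$$w_nB_{s,\lambda}^2\le B_s^2\le V_s\le w_ns .$$
This gives $g(s)\le D\le\kappa+h$, and therefore
$$D-n\le g(n)\le D,\qquad t^*\le s+h. \tag{2}$$

**Step 1: a pathwise bound.** The $i$-th coordinate of $\widehat\mu^{(\tau)}-\mu$ equals $\varepsilon_i/\lambda_i$ if $i\le\tau$. It equals $-\mu_i=(\varepsilon_i-Y_i)/\lambda_i$ if $i>\tau$. Its square is therefore at most
$$2W\bigl(\varepsilon_i^2+Y_i^2\mathbf 1\{i>\tau\}\bigr)\quad\text{for }i\le n,\qquad\quad \mu_i^2+w_i\varepsilon_i^2\mathbf 1\{\tau\ge i\}\quad\text{for }i>n.$$
Since $R_\tau^2\le\kappa$, we have $\sum_{\tau<i\le n}Y_i^2=(R_\tau^2-R_n^2)_+\le(\kappa-R_n^2)_+$. Summing over $i$ gives
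$$\|\widehat\mu^{(\tau)}-\mu\|^2\le B_n^2+2W\sum_{i\le n}\varepsilon_i^2+2W(\kappa-R_n^2)_++\sum_{i>n}w_i\varepsilon_i^2\mathbf 1\{\tau\ge i\}. \tag{3}$$

**Step 2: premature stopping.** We have $\operatorname{Var}(Y_i^2)=4\theta_i^2+2\le4\,\mathbb EY_i^2$, so $\operatorname{Var}(R_n^2)\le4g(n)\le4D$. A centred variable $Z$ satisfies $\mathbb EZ_+=\frac12\mathbb E|Z|\le\frac12\sqrt{\operatorname{Var}Z}$. By (2),
$$\mathbb E(\kappa-R_n^2)_+\le(\kappa-g(n))_++\mathbb E(g(n)-R_n^2)_+\le n+h+\sqrt D. \tag{4}$$

**Step 3: late stopping.** For $0<u<\frac12$, the Gaussian integral and the inequality $\frac1{1-2u}\le\exp\frac{2u}{1-2u}$ give
$$\mathbb Ee^{uY_j^2}=\frac1{\sqrt{1-2u}}\exp\Bigl(\frac{u\theta_j^2}{1-2u}\Bigr)\le\exp\Bigl(\frac{u\,\mathbb EY_j^2}{1-2u}\Bigr).$$
Let $i\le D$ satisfy $x:=i-1-t^*>0$. Then $i-1>m_0$, so $\tau\ge i$ implies $R_{i-1}^2>\kappa$. Also $0<g(i-1)\le\kappa-x$. Take $u=x/(4\kappa)<\frac14$, so that $g(i-1)\le\kappa(1-4u)\le\kappa(1-2u)^2$. Markov's inequality and independence yield
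$$\mathbb P(\tau\ge i)\le\exp\Bigl(\frac{u\,g(i-1)}{1-2u}-u\kappa\Bigr)\le e^{-2u^2\kappa}=e^{-x^2/(8\kappa)}. \tag{5}$$

Now consider the last sum in (3). Since $\mathbb E\varepsilon_i^2=1$ and $\mathbb E\varepsilon_i^4=3$, Cauchy–Schwarz gives
$$\mathbb E\bigl[\varepsilon_i^2\mathbf 1\{\tau\ge i\}\bigr]\le\min\bigl\{1,\sqrt{3\,\mathbb P(\tau\ge i)}\bigr\}.$$
By (5), the indices $i>t^*$ contribute at most $r$ in expectation. By (2), there are at most $h$ indices with $n<i\le t^*$, and each contributes at most $W$.

**Proof of (a).** Take expectations in (3), and use $B_n^2\le B_s^2$ and $n\le s+\sqrt D$:
$$\mathbb E\|\widehat\mu^{(\tau)}-\mu\|^2\le B_n^2+W\bigl(4n+3h+2\sqrt D\bigr)+r\le B_s^2+6W\bigl(s+h+\sqrt D\bigr)+r. \tag{6}$$

**Proof of (b).** Let $N=s\vee\sqrt D$ and $K=4(1+C_\kappa)N$. Write $\lesssim$ for an inequality up to a factor depending only on $p,C_A,C_\kappa$. We have $w_i\le C_A^2i^{2p}$ and
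$$V_N=\int_0^Nw_{\lceil y\rceil}\,dy\ge C_A^{-2}\int_0^Ny^{2p}\,dy\gtrsim K^{2p+1}.$$
The risk of $\widehat\mu^{(N)}$ is at least $V_N$. So it suffices to bound each of the three terms on the right of (6) by a multiple of $V_N$.

First, $B_s^2\le V_s\le V_N$. Second, $K\ge s+h+\sqrt D$, so $W(s+h+\sqrt D)\lesssim K^{2p+1}$. For the third, note that $K\ge t^*+1$ and $K^2\ge16\kappa$. Split the sum $r$ into the blocks $jK<i\le(j+1)K$, $j\ge0$. Block $j$ has at most $2K$ indices, and they satisfy $(i-1-t^*)_+\ge(j-1)_+K$. Hence
$$r\lesssim K^{2p+1}\sum_{j\ge0}(j+1)^{2p}e^{-(j-1)_+^2}\lesssim K^{2p+1}. \tag{7}$$
This completes the proof. ∎

## 3. The correction to the printed remainder

In [1, §5.6] the stochastic error is bounded by $S_D=\delta^2\sum_i\lambda_i^{-2}\varepsilon_i^2$. Its mean is written there as $D\delta^2$, but it equals $\delta^2\sum_i\lambda_i^{-2}$. The following example shows that the statement has to be corrected accordingly.

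Take $D=\kappa=4$, $\delta=C_\kappa=1$, $m_0=0$, $\mu=0$ and $\lambda=(1,1,1,\eta)$ with $0<\eta\le1$. Then $t_{\mathfrak s}=0$. If $r_{V,\tau}$ were capped at $D$, the right side of (1) would be at most $81\cdot4+4$ for every $\eta$. But $\tau=4$ on the event $\{\varepsilon_4^2>4\}$, so
$$\mathbb E\|\widehat\mu^{(\tau)}-\mu\|^2\ge\eta^{-2}\,\mathbb E\bigl[\varepsilon_4^2\mathbf 1\{\varepsilon_4^2>4\}\bigr]\longrightarrow\infty\qquad(\eta\to0).$$
The slip does not affect assertion (b).

## 4. Two by-products

Neither result of this section is needed for Theorem 1.

The first is the other theorem of [1], the weak-norm oracle inequality [1, Theorem 3.3]. It has a separate proof there, using a maximal inequality. Here it is a special case of (a), with explicit constants. Let $\|v\|_\lambda^2=\sum_i\lambda_i^2v_i^2$ and $t_{\mathfrak w}=\min\{t\in[m_0,D]:B_{t,\lambda}^2\le t\delta^2\}$.

**Corollary 2.** *For every $\kappa\ge0$,*
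$$\mathbb E\|\widehat\mu^{(\tau)}-\mu\|_\lambda^2\le6\,\mathbb E\|\widehat\mu^{(t_{\mathfrak w})}-\mu\|_\lambda^2+15\bigl(\sqrt D\,\delta^2+|\kappa-D\delta^2|\bigr).$$

*Proof.* Let $\delta=1$ and $h=|\kappa-D|$. Apply (6) with all singular values equal to $1$ and with signal $(\lambda_i\mu_i)_i$. The data and $\tau$ are unchanged, the loss becomes the weak loss, and $s$ becomes $t_{\mathfrak w}$. Bound the first two terms of $r$ by $1$ each and the rest by an integral. Since $\sqrt\kappa\le\sqrt D+h$, for $\kappa>0$ we get
$$r\le2+\sqrt3\int_0^\infty e^{-x^2/(16\kappa)}dx=2+2\sqrt{3\pi\kappa}\le9(\sqrt D+h).$$
For $\kappa=0$ we have $r=0$. The claim follows because the weak risk at $t_{\mathfrak w}$ is $B_{t_{\mathfrak w},\lambda}^2+t_{\mathfrak w}$. ∎

It is remarked in [1] that the theorem extends to sub-Gaussian noise. Since (3) is deterministic, finitely many moments suffice for (b).

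**Corollary 3.** *Assertion (b) holds for independent errors with mean $0$, variance $1$ and $\mathbb E|\varepsilon_i|^q\le M$ for some $q>4p+4$. The constant then also depends on $q$ and $M$.*

*Proof.* The Marcinkiewicz–Zygmund inequality [4, 5], combined with Minkowski's inequality, states that
$$\Bigl\|\sum_iX_i\Bigr\|_{L^k}^2\le c_k\sum_i\|X_i\|_{L^k}^2$$
for independent centred $X_i$ and $k\ge2$. Apply it with $k=q/2$ to $X_i=\varepsilon_i^2-1+2\theta_i\varepsilon_i$, for which $\|X_i\|_{L^k}^2\lesssim1+\theta_i^2$. For $m\ge n$ this gives
$$\|R_m^2-g(m)\|_{L^{q/2}}\lesssim\sqrt{g(m)}\le\sqrt D.$$
So (4) holds up to a constant factor. For $i>n$ with $x=i-1-t^*>0$, the inequalities of Hölder and Markov give
$$\mathbb E\bigl[\varepsilon_i^2\mathbf 1\{\tau\ge i\}\bigr]\lesssim\mathbb P\bigl(R_{i-1}^2-g(i-1)>x\bigr)^{1-2/q}\lesssim(\sqrt D/x)^{q/2-1}.$$
Since $K\ge\sqrt D$, the factor $e^{-(j-1)^2}$ in (7) is replaced by $(j-1)^{1-q/2}$ for $j\ge2$. The series still converges, because $2p+1-q/2<-1$. The rest of Section 2 is unchanged. ∎

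## References

1. G. Blanchard, M. Hoffmann, M. Reiß. Early stopping for statistical inverse problems via truncated SVD estimation. *Electron. J. Statist.* 12 (2018), 3204–3231. arXiv:1710.07278.
2. G. Blanchard, M. Hoffmann, M. Reiß. Optimal adaptation for early stopping in statistical inverse problems. *SIAM/ASA J. Uncertain. Quantif.* 6 (2018), 1043–1075. arXiv:1606.07702.
3. H. W. Engl, M. Hanke, A. Neubauer. *Regularization of Inverse Problems.* Kluwer, 1996.
4. J. Marcinkiewicz, A. Zygmund. Sur les fonctions indépendantes. *Fund. Math.* 29 (1937), 60–90.
5. A. Gut. *Probability: A Graduate Course*, 2nd ed. Springer, 2013, Chapter 3.
6. T. Jahn. A probabilistic oracle inequality and quantification of uncertainty of a modified discrepancy principle for statistical inverse problems. *Electron. Trans. Numer. Anal.* 57 (2022), 35–56. arXiv:2202.12596.
7. B. Laurent, P. Massart. Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* 28 (2000), 1302–1338.
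8. R. Miftachov, M. Reiß. Early stopping for regression trees. arXiv:2502.04709 (2025).
9. B. Stankewitz. Smoothed residual stopping for statistical inverse problems via truncated SVD estimation. *Electron. J. Statist.* 14 (2020), 3396–3428. arXiv:1909.13702.
10. E. Ziebell, R. Miftachov, B. Stankewitz, L. Hucker. EarlyStopping: Implicit regularization for iterative learning procedures in Python. arXiv:2503.16753 (2025).
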